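\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{App-Proof}[1]{\par\medskip\noindent\textbf{Proof of #1:} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hw}{\hat w}
\newcommand{\hr}{\hat r}
\newcommand{\Part}[1]{\par\bigskip\noindent\textbf{Part #1:}}
\newcommand{\Step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}

\begin{titlepage}
\title{When Does a Data Monopolist Restrict Access?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent
When does market power in the sale of data affect wages? In the model of \citet{groh}, a monopolist sells firms a forecast of their profitability. It is known to serve all firms if the elasticity of substitution $\sigma$ between capital and labor lies in $[1,\frac{1}{1-\theta}]$, where $\theta$ measures returns to scale. I find the exact range. The monopolist serves all firms under every distribution of profitability if and only if $\sigma\in[\sigma_-,\sigma_+]$, where $\sigma_-<1$ and $\sigma_+>\frac{1}{1-\theta}$ are given by explicit one-dimensional problems. Market power can lower the wage if and only if $\sigma<\sigma_-$. If $\theta\geq0.8$ and the capital share is at least one third, then $\sigma_-<0.27$. For a fixed distribution, exact thresholds need not exist: the provider can switch between restricted and full access arbitrarily often as $\sigma$ varies.
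\\
\\
\textbf{Keywords:} data markets, monopoly, elasticity of substitution, wages
\\
\textbf{JEL Classification:} D21, D42, D81, E24
\end{abstract}
\thispagestyle{empty}
\end{titlepage}

\section{Introduction}

Firms that can forecast their profitability invest differently from firms that cannot. The sale of forecasts therefore moves factor prices, and a seller with market power takes this into account. Two questions follow. For which technologies does such a seller withhold data from some firms? And are the technologies that we observe among them?

\citet{groh} provides a model in which these questions can be posed. Firms rent capital before they learn their profitability, unless they have bought data, and they hire labor afterwards. He proves that a monopolistic provider serves all firms if $1\leq\sigma\leq\frac1{1-\theta}$, and that it restricts access if $\sigma$ is close enough to zero or large enough. In the first of these two cases, the restriction harms workers. His cutoffs come from limit arguments and depend on the distribution of profitability. His results therefore do not say what happens at any given $\sigma<1$, which is where leading empirical estimates lie.

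I determine the exact set of elasticities at which the provider serves all firms whatever the distribution of profitability. This set is an interval $[\sigma_-,\sigma_+]$ that extends the known one on both sides. Each endpoint is given by a maximization over a single real variable, and depends only on returns to scale and the capital share. Outside the interval, a distribution with two values suffices to make the provider restrict access.

It follows that market power can harm workers exactly if $\sigma<\sigma_-$, and this condition can be demanding. If $\theta\geq0.8$ and the capital share is at least one third, market power has no effect on factor prices for any $\sigma\in[0.27,5]$. For comparison, \citet{gechert} report an elasticity of $0.3$ after correcting for publication bias and method choices, and \citet{oberfield} estimate an aggregate elasticity between $0.5$ and $0.7$ for U.S.\ manufacturing.

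One might also hope for exact thresholds for each fixed distribution. I show that they need not exist. Every finite pattern of restricted and full access across elasticities below one arises for some capital share and some distribution. Along the way, I find the exact conditions under which each factor earns more with universal access to data than with partial access.
\\
\\
\textbf{Related Literature:} The closest paper is \citet{groh}. The model is his, as are the results listed as (G1)--(G4) below. I also build on his way of expressing the first-order conditions through the labor--capital ratio. The timing of input choices, and the interplay of substitution and returns to scale that it creates, go back at least to \citet{hartman}. \citet{david} quantify the misallocation that results when firms choose inputs under imperfect information.

The idea that a seller of information may limit sales because its buyers harm each other is due to \citet{admati}; see \citet{bergemann} for a survey and \citet{segal} for contracting with externalities in general. \citet{kastl}, \citet{bimpikis} and \citet{bonatti} study sales to buyers that compete downstream. The externality here works through factor prices. To my knowledge, no earlier work gives necessary and sufficient conditions for full access in this setting.

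\section{Baseline Model}

\textit{Firms and production:} A unit mass of firms competes for one unit of capital and one unit of labor, whose prices are $r$ and $w$. A firm with profitability $A$ has revenue $A\,G(K,N)^\theta$, where $\theta\in(0,1)$ and
\[
G(K,N)=\bigl(aK^{\frac{\sigma-1}{\sigma}}+bN^{\frac{\sigma-1}{\sigma}}\bigr)^{\frac{\sigma}{\sigma-1}},\qquad a,b>0,\quad a+b=1,\quad\sigma>0,
\]
with $G=K^aN^b$ at $\sigma=1$. The weight $a$ is capital's share of factor income when all firms have data. I write
\[
m\equiv\frac1{1-\theta}\qquad\text{and}\qquad t\equiv\frac{\theta}{1-\theta}=m-1.
\]
Profitability is independent across firms and has distribution $F$ on $[0,\infty)$. Throughout, $F$ is non-degenerate, has zero in its support, and satisfies $\E[A^m]<\infty$. I call $F$ \emph{binary} if it takes two values, so that one of them is zero.

\textit{Data and timing:} A share $\lambda$ of firms is \emph{informed} and chooses both inputs knowing $A$. The other firms choose capital first, then learn $A$, and then choose labor. The expected profits of the two types are
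\begin{align*}
\pi_1(w,r)&=\E\Bigl[\max_{K,N\geq0}\{A\,G(K,N)^\theta-wN-rK\}\Bigr],\\
\pi_0(w,r)&=\max_{K\geq0}\Bigl\{\E\Bigl[\max_{N\geq0}\{A\,G(K,N)^\theta-wN\}\Bigr]-rK\Bigr\}.
\end{align*}

\textit{Equilibrium:} In an equilibrium, firms optimize and both factor markets clear. I write $w(\lambda)$, $r(\lambda)$, $\pi_j(\lambda)$ and $Y(\lambda)$ for equilibrium prices, profits and total revenue. The value of data is $D(\lambda)\equiv\pi_1(\lambda)-\pi_0(\lambda)$. I use the following results from \citet[Lemma 2, Propositions 1 and 2, and their proofs]{groh}.
\begin{itemize}
\item[(G1)] For each $\lambda\in[0,1]$ there is a unique equilibrium, and it is continuous in $\lambda$. Optimal inputs are unique and, for $A>0$, satisfy the first-order conditions. Each firm's expected factor payments equal $t$ times its expected profit.
\item[(G2)] $D$ is positive, $Y$ is strictly increasing, and total profits are $(1-\theta)Y$. Moreover, $(w(1),r(1))=\theta(\E[A^m])^{1/m}\,(b,a)$.
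\item[(G3)] The wage is strictly increasing in $\lambda$ if $\sigma\leq1$, and the rental rate is strictly increasing in $\lambda$ if $\sigma\geq1$.
\end{itemize}

\section{Analysis: Exogenous Data}

I first compare partial access to data with universal access, which is the comparison that matters for the effects of market power.

\begin{proposition}[Partial Access and Factor Income]\label{prop:factor}
\hfill\break
Fix $\theta$, $a$ and $\sigma$.
\begin{itemize}
\item For every $F$ and every $\lambda<1$, the difference $w(1)-w(\lambda)$ has the sign of $\frac1{1-\theta}-\sigma$.
\item The inequality $r(\lambda)<r(1)$ holds for every $F$ and every $\lambda<1$ if and only if $\sigma\geq\frac{b}{b+a\theta}$.
\end{itemize}
\end{proposition}

\noindent
The first statement completes results of \citet{groh}, who treats $\sigma\leq1$ and $\lambda=0$, and who derives $w(\lambda)\leq w(1)$ for $1\leq\sigma\leq m$ in the proof of his Proposition 3. The second statement replaces his sufficient condition $\sigma\geq1$ with an exact one. Under complementarity, data raise total income but lower capital's share of it. The first effect dominates for all distributions precisely if $\sigma\geq b/(b+a\theta)$.

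\section{Optimal Selling of Data}

\subsection{Model}

A monopolist with no costs now posts a price for data. Firms decide whether to buy before they learn their profitability, and the share of buyers becomes $\lambda$. The provider's profit from serving a share $\lambda$ is
\[
V(\lambda)\equiv\lambda D(\lambda).
\]
\citet[Proposition 3 and its proof]{groh} establishes the following.
\begin{itemize}
\item[(G4)] In every subgame-perfect equilibrium, the share $\lambda^*$ of buyers maximizes $V$ on $[0,1]$. If $1\leq\sigma\leq m$, then $\lambda^*=1$. For each $F$, $\lambda^*<1$ if $\sigma$ is sufficiently small or sufficiently large.
\end{itemize}
I say that the provider \emph{serves all firms} if $\lambda=1$ is the only maximizer of $V$, and that it \emph{restricts access} if $\lambda=1$ is not a maximizer.

\subsection{Analysis}

The two thresholds are defined by two elementary functions. For $\sigma\in(0,1)$, let
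\begin{equation}\label{eq:Psi}
\Psi(\sigma)\equiv\max_{C>1}\;\frac{mt\,\bigl(1-C^{-(1-\sigma)/t}\bigr)^2}{\sigma\,(C-1)(C+t)}.
\end{equation}
For $\sigma\geq m$ and $z\in(0,1]$, let $\tau\equiv t/(\sigma-1)$ and
\begin{equation}\label{eq:M}
M(\sigma,z)\equiv\frac{(a+bz)\Bigl[1-\bigl(\frac{bz}{a+bz}\bigr)^{\tau}\Bigr]}{(1-b^\tau)\Bigl[(a+bz)^{1-\tau}+(bz)^{1-\tau}\bigl(z^{-\frac{\sigma}{\sigma-1}}-1\bigr)\Bigr]^{1-\theta}}.
\end{equation}

\begin{proposition}[The Exact Range of Full Access]\label{prop:main}
\hfill\break
Fix $\theta$ and $a$. The equation $\Psi(\sigma)=a/b$ has a unique solution $\sigma_-\in(0,1)$, and
\[
\sigma_+\equiv\sup\{\sigma\geq m:\ M(\sigma,z)\leq1\text{ for all }z\in(0,1)\}
\]
satisfies $\frac1{1-\theta}<\sigma_+<\infty$.
\begin{itemize}
\item If $\sigma_-\leq\sigma\leq\sigma_+$, the provider serves all firms for every $F$.
\item If $\sigma<\sigma_-$ or $\sigma>\sigma_+$, the provider restricts access for some binary $F$.
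\end{itemize}
\end{proposition}

\noindent
For $\theta=0.8$ and $a=1/3$, evaluating the two formulas numerically gives $\sigma_-\approx0.13$ and $\sigma_+\approx9$. The interval in (G4) is $[1,5]$.

Intuitively, excluding firms raises the price of data a great deal if informed and uninformed firms use very different input mixes. But a large difference in input mixes also implies a large profit gap, and the provider forgoes this gap on every firm that it excludes. With complements, binary distributions minimize the profit gap for a given difference in input mixes. The function $\Psi$ records the outcome of this trade-off.

With substitutes, the decisive case is a binary distribution in which success is very rare, so that uninformed firms use almost no capital. In this limit, $M(\sigma,z)$ is the provider's profit relative to its profit under full access, and $z$ indexes the share of firms that it serves. Most of the proof consists of showing that if restricting access does not pay in this limit, then it does not pay for any distribution.

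I now compare the monopoly outcome with competitive provision, under which data are free and $\lambda=1$.

\begin{corollary}[Who Can Lose from Market Power]\label{cor:incidence}
\hfill\break
If $\lambda^*<1$, then either $\sigma<\sigma_-$, $w(\lambda^*)<w(1)$ and $r(\lambda^*)>r(1)$, or $\sigma>\sigma_+$, $w(\lambda^*)>w(1)$ and $r(\lambda^*)<r(1)$. Hence market power lowers the wage for some $F$ if and only if $\sigma<\sigma_-$, and it lowers the rental rate for some $F$ if and only if $\sigma>\sigma_+$. In particular, it has no effect if $\sigma<1$ and
\begin{equation}\label{eq:simple}
a\,\theta\,\sigma\;\geq\;b\,(1-\theta)(1-\sigma)^2.
\end{equation}
\end{corollary}

\noindent
If $\theta\geq0.8$ and $a\geq1/3$, condition \eqref{eq:simple} holds for all $\sigma\in[2-\sqrt3,1)$, and $2-\sqrt3<0.27$. The capital share matters for this conclusion: $\sigma_-$ is decreasing in $a$ and tends to one as $a\to0$.

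\section{Extension: A Fixed Distribution}

Statement (G4) suggests that, for each fixed $F$, the elasticities at which the provider serves all firms form an interval. This is false in a strong sense.

\begin{proposition}[No Thresholds for a Fixed Distribution]\label{prop:pattern}
\hfill\break
Fix $\theta$, and let $\Sigma$ and $\Sigma'$ be disjoint finite subsets of $(0,1)$. There exist $a$ and a distribution $F$ with finite support such that the provider restricts access for every $\sigma\in\Sigma$ and serves all firms for every $\sigma\in\Sigma'$.
\end{proposition}

\noindent
The construction uses rare states with very high profitability. When $\sigma$ is high, an uninformed firm responds to such a state by hiring labor, and it loses little. At an intermediate $\sigma$, the firm holds a large capital reserve for this state. The value of data is then sensitive to the rental rate, which favors restricting access. When $\sigma$ is lower still, the firm gives up on the state. The resulting loss hardly depends on factor prices, which favors full access. Each additional rare state repeats this cycle.

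\section{Conclusion}

A monopolistic data provider serves all firms for every distribution of profitability exactly if $\sigma\in[\sigma_-,\sigma_+]$. Within this model, complementarity between capital and labor is therefore not enough for market power to harm workers: the elasticity must fall below a threshold that can be computed from returns to scale and the capital share. Outside the interval, the outcome depends on the distribution. I do not characterize the optimal share of buyers there, and Proposition \ref{prop:pattern} shows that it need not follow a threshold rule in $\sigma$.

\appendix
\section*{Proofs}

Rescaling $A$ rescales all prices and profits. I therefore set $B\equiv(\theta A)^m$ and normalize $\E[B]=1$, so that $(w(1),r(1))=(b,a)$. Let
\[
\hw\equiv w/b,\qquad\hr\equiv r/a,\qquad x\equiv\hr/\hw,\qquad W\equiv\hw^{-m}.
\]
For $\sigma\neq1$, let $n\equiv\sigma-1$, $\tau\equiv t/n$ and $k\equiv1-\tau$, so that $nk=\sigma-m$. Thus $k>1$ if $\sigma<1$, $k\leq0$ if $1<\sigma\leq m$, and $k\in(0,1)$ if $\sigma>m$. For $y>0$, define
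\[
\varphi(y)\equiv y^\sigma(b+ay^{1-\sigma})^k=y^m(a+by^n)^k,\qquad\ell(y)\equiv\frac{by^n}{a+by^n},
\]
and set $\varphi(0)=0$. Then $\varphi(1)=1$, and the elasticity of $\varphi$ is $e(y)\equiv m(1-\ell)+\sigma\ell$, which lies between $m$ and $\sigma$. As in \citet{groh}, $s_1$ and $s_0$ denote capital's share in the expected factor payments of the two types of firm. I begin with three lemmas.

\begin{lemma}\label{lem:rep}
Let $\sigma\neq1$. At given prices, let $K_0$ and $N_0(A)$ be the inputs of an uninformed firm, and let $X\equiv(N_0(A)/K_0)^{1/\sigma}$.
\begin{itemize}
\item[(a)] $K_0\,\varphi(X)=WB$ and $\E[X]=x$. The random variable $X$ depends on prices only through $x$, and it is nondecreasing in $x$ in every state. I write $X_x$ if this dependence matters. Moreover,
\[
t\pi_1=\hw^{-t}\,\frac{ax+bx^\sigma}{\varphi(x)},\qquad t\pi_0=\hw^{-t}\,\frac{ax+b\,\E[X^\sigma]}{\E[\varphi(X)]},
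\]
$s_1=ax/(ax+bx^\sigma)$ and $s_0=ax/(ax+b\,\E[X^\sigma])$. Both profit functions are twice continuously differentiable.
\item[(b)] In equilibrium, informed firms hold the share $\omega\equiv\lambda W/\varphi(x)$ of capital, and $1-\omega=(1-\lambda)W/\E[\varphi(X)]$. Let $Z$ equal $x$ with probability $\omega$, and let it be distributed as $X$ otherwise. Then
\[
\E[Z]=x,\qquad\E[Z^\sigma]=1,\qquad\E[\varphi(Z)]=W.
\]
If $\lambda<1$, then $x>1$ for $\sigma<1$ and $x<1$ for $\sigma>1$.
\end{itemize}
\end{lemma}

\begin{App-Proof}{Lemma \ref{lem:rep}}
(a) Consider a firm with $y=(N/K)^{1/\sigma}$. Its first-order condition for labor, raised to the power $m$, reads $K\varphi(y)=WB$. Its marginal revenue of capital is then $a\hw y$. The first-order condition for capital thus gives $y=x$ for an informed firm and $\E[X]=x$ for an uninformed firm. Expected capital is $W/\varphi(x)$ for the former and $W/\E[\varphi(X)]$ for the latter. Together with (G1), this yields the profits and the shares.

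Let $\hat K\equiv K_0/W$, so that $X=\varphi^{-1}(B/\hat K)$. The map $\hat K\mapsto\E[\varphi^{-1}(B/\hat K)]$ is finite, and by dominated convergence it has the continuous derivative $-\E[X/e(X)]/\hat K<0$. Hence $\hat K$ is a decreasing and continuously differentiable function of $x$. Hotelling's lemma and homogeneity give the remaining claims.

(b) The formula for $1-\omega$ is capital market clearing, and $\E[Z^\sigma]=1$ is labor market clearing. The other two moments follow from (a). If $\lambda<1$, then $Z$ is non-degenerate, and Jensen's inequality gives the last claim.
\end{App-Proof}

\begin{lemma}\label{lem:slope}
Let $\sigma\neq1$. Then $V$ is continuously differentiable on $(0,1]$. With $C\equiv\pi_1/\pi_0$ and all variables at their equilibrium values,
\[
V'(\lambda)\geq\frac{\pi_0^2}{m\pi_1}\,\Delta,\qquad\text{where}\qquad\Delta\equiv(C-1)(C+t)-\frac{mt\,(s_0-s_1)^2}{\sigma s_1(1-s_1)},
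\]
and equality holds at $\lambda=1$.
\end{lemma}

\begin{App-Proof}{Lemma \ref{lem:slope}}
Let $H_j$ be the Hessian of the convex function $\pi_j$, and let $d\equiv\nabla\pi_1-\nabla\pi_0$. Let $U\equiv\operatorname{diag}(w,r)$, $\xi\equiv(1-s_1,s_1)^\top$ and $\eta\equiv(1,-1)^\top$. Since $\pi_1$ is proportional to the CES unit cost raised to the power $-t$, and by Hotelling's lemma and (G1),
\[
UH_1U=t\pi_1\bigl[m\,\xi\xi^\top+\sigma s_1(1-s_1)\,\eta\eta^\top\bigr],\qquad Ud=-t\bigl[D\,\xi+\pi_0(s_0-s_1)\,\eta\bigr].
\]
The vectors $\xi$ and $\eta$ form a basis. Hence $H_1$ is positive definite and
\[
d^\top H_1^{-1}d=\frac{\theta D^2}{\pi_1}+\frac{t\,\pi_0^2(s_0-s_1)^2}{\sigma s_1(1-s_1)\,\pi_1}.
\]
Market clearing reads $\lambda\nabla\pi_1+(1-\lambda)\nabla\pi_0=-(1,1)^\top$. The implicit function theorem gives $D'=-d^\top H^{-1}d$, where $H\equiv\lambda H_1+(1-\lambda)H_0\succeq\lambda H_1$. Therefore $V'\geq D-d^\top H_1^{-1}d$, with equality at $\lambda=1$. Finally, $D-\theta D^2/\pi_1=\pi_0^2(C-1)(C+t)/(m\pi_1)$.
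\end{App-Proof}

\begin{lemma}\label{lem:shape}
Let $\sigma>m$. Define $S(0)=0$ and, for $y>0$,
\[
S(y)\equiv\frac{ay+by^\sigma-b^\tau\varphi(y)}{ta}=\frac yt\,\frac{1-\ell^\tau}{1-\ell},\qquad g(y)\equiv\frac{S(y)}{\varphi(y)},\qquad f(y)\equiv\frac{\E[S(X_y)]}{\E[\varphi(X_y)]}.
\]
\begin{itemize}
\item[(a)] $\pi_1=\hw^{-t}[b^\tau/t+a\,g(x)]$ and $\pi_0=\hw^{-t}[b^\tau/t+a\,f(x)]$. Moreover, $g'=-1/\varphi=-g/S$ and $f'(y)=-f(y)/\E[S(X_y)]$.
\item[(b)] $y/n\leq S(y)\leq y/t$.
\item[(c)] There is a $y_0\in(0,\infty]$ such that $S$ is concave with $S'\geq1/n$ on $(0,y_0)$, and $S'\leq1/n$ on $[y_0,\infty)$. If $y_0$ is finite, then $n>1$ and $S(y_0)\leq\sigma y_0/(mn)$.
\item[(d)] If $n>1$, then $nS'\geq\bar\mu\equiv1-\frac{(n-1)k}{1+\tau}$ everywhere.
\end{itemize}
\end{lemma}

\noindent
The term $\hw^{-t}b^\tau/t$ is the profit of a firm that uses no capital. Thus $g$ and $f$ measure the gains from access to capital for the two types of firm.

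\begin{App-Proof}{Lemma \ref{lem:shape}}
Part (a) follows from Lemma \ref{lem:rep} and Hotelling's lemma. It implies $S'=eS/y-1$.

Let $j\equiv1-\ell$. The ratio $(1-\ell^\tau)/(\tau j)$ is the average of the convex function $z^{-k}$ over $[\ell,1]$. The inequalities of Jensen and Bernoulli thus give
\begin{equation}\label{eq:avg}
nS(y)/y\;\geq\;(1-j/2)^{-k}\;\geq\;(1-kj/2)^{-1}.
\end{equation}
Together with $\ell^\tau\geq\ell$, this proves (b). Since $e=\sigma-nkj$, \eqref{eq:avg} also gives
\[
nS'-1\geq\frac{\sigma-nkj}{1-kj/2}-\sigma=-\frac{(n-1)kj}{2-kj},
\]
which proves (d), because $j\leq1$ and $2-k=1+\tau$.

For (c), differentiation yields $ta\,S''(y)=by^{n-1}[\sigma n-\psi(\ell)]$, where
\begin{align*}
\psi(\ell)&\equiv\ell^{-k}\bigl[\sigma n\ell+t(1-\ell)(m+nk\ell)\bigr],\\
\psi'(\ell)&=tk\,\ell^{-k-1}(1-\ell)\bigl[(\sigma+m-2)\ell-m\bigr].
\end{align*}
Here $\ell$ increases from $0$ to $1$ as $y$ increases, $\psi(0+)=\infty$ and $\psi(1)=\sigma n$. Moreover, $S'(0+)=1/t>1/n=S'(\infty)$. If $\sigma\leq2$, then $\psi$ is decreasing, so $S$ is concave and $y_0=\infty$ works. If $\sigma>2$, then $\psi$ first decreases and then increases. Hence $S'$ first decreases and then increases to $1/n$, so it crosses $1/n$ at a single point $y_0$, which lies in the concave region. At this point, $eS/y=\sigma/n$ and $e\geq m$.
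\end{App-Proof}

\begin{App-Proof}{Proposition \ref{prop:factor}}
The case $\sigma=1$ is covered by (G3). Let $\sigma\neq1$ and $\lambda<1$. Under the probability measure with density $Z^\sigma$, the variable $b+aZ^{1-\sigma}$ has mean $b+ax$, and its $k$-th power has mean $W$. By Jensen's inequality, $W\geq(b+ax)^k$ if $k\notin(0,1)$, and $W\leq(b+ax)^k$ if $k\in[0,1]$. By Lemma \ref{lem:rep}(b), it follows that $W>1$ if $\sigma<m$, $W=1$ if $\sigma=m$, and $W<1$ if $\sigma>m$. This proves the first statement.

By (G3), the second statement needs proof only for $\sigma<1$. Then $x>1$, $k/m>1$, and
\[
\hr=xW^{-1/m}\leq x\,(b+ax)^{-k/m}.
\]
If $ak\geq m$, the right-hand side is below one by Bernoulli's inequality. If $ak<m$, it exceeds one for $x$ slightly above one. For $\lambda=0$ and a binary $F$ with $\Pr(A>0)=p$, the bound holds with equality, and $x=p^{1-1/\sigma}$ can take any value above one. Finally, $ak\geq m$ is equivalent to $\sigma\geq b/(b+a\theta)$.
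\end{App-Proof}

\begin{App-Proof}{Proposition \ref{prop:main}}
The case $1\leq\sigma\leq m$ is (G4), whose proof shows that $V(\lambda)<V(1)$ for all $\lambda<1$.

\Part{1} The thresholds.

\Step{(i) The lower threshold.} The maximand in \eqref{eq:Psi} extends continuously by zero to $C=1$ and $C=\infty$, and it is strictly decreasing in $\sigma$. Hence $\Psi$ is continuous and strictly decreasing, and $\Psi(0+)=\infty$. The inequalities $1-C^{-(1-\sigma)/t}\leq(1-\sigma)(\ln C)/t$, $(\ln C)^2\leq C-1$ and $C+t\geq m$ give
\begin{equation}\label{eq:Psibound}
\Psi(\sigma)\leq\frac{(1-\sigma)^2}{t\sigma}.
\end{equation}
Thus $\sigma_-$ exists and is unique.

\Step{(ii) The upper threshold.} Fix $z\in(0,1)$, and let $\ell=bz/(a+bz)<b$. As $\sigma$ rises, $\tau$ falls. The ratio $(1-\ell^\tau)/(1-b^\tau)$ then rises, because $u/(\exp(\tau u)-1)$ is decreasing in $u$. Each of the positive terms $(a+bz)^{1-\tau}$, $(bz)^{1-\tau}$ and $z^{-\sigma/(\sigma-1)}-1$ falls. Hence $M$ is increasing in $\sigma$, and for $\sigma\geq m$,
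\begin{equation}\label{eq:H}
M(\sigma,z)\leq1\text{ for all }z\in(0,1)
\end{equation}
holds if and only if $\sigma\leq\sigma_+$.

The function $M$ extends continuously to $z=0$ with value zero, it is smooth near $z=1$, and $M(\sigma,1)=1$. Since $M(m,z)=z^{1/t}$ is below one on $[0,1)$ and has a positive slope at $z=1$, \eqref{eq:H} also holds for $\sigma$ slightly above $m$. As $\sigma\to\infty$, $M(\sigma,z)\to(a+bz)\ln\ell/\ln b$, which exceeds one for small $z$. Hence $m<\sigma_+<\infty$.

\Part{2} The case $\sigma<1$.

\medskip\noindent
Jensen's inequality under the density $X^\sigma/\E[X^\sigma]$ gives
\[
\E[\varphi(X)]\geq\E[X^\sigma]\Bigl(b+\frac{ax}{\E[X^\sigma]}\Bigr)^k=\bigl(ax+b\,\E[X^\sigma]\bigr)\Bigl(\frac{b}{1-s_0}\Bigr)^{k-1},
\]
with equality if $F$ is binary. The analogous equality holds for informed firms. Let $z\equiv(1-s_0)/(1-s_1)$, which lies in $(0,1)$ because $\E[X^\sigma]<x^\sigma$. Since $k-1=t/(1-\sigma)$, Lemma \ref{lem:rep} yields $C\geq C_0\equiv z^{-t/(1-\sigma)}>1$. Moreover, $s_0-s_1=(1-s_1)(1-z)$ and $(1-s_1)/s_1=bx^{\sigma-1}/a$. Therefore
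\begin{equation}\label{eq:Delta}
\Delta\;\geq\;(C_0-1)(C_0+t)\Bigl[1-\frac ba\,x^{\sigma-1}\,\Psi(\sigma)\Bigr].
\end{equation}
Let $\sigma\geq\sigma_-$. For $\lambda\in(0,1)$ we have $x>1$, so $\Delta>0$. By Lemma \ref{lem:slope}, $V$ is strictly increasing.

Let $\sigma<\sigma_-$ and $\lambda=1$, and let $F$ be binary with $\Pr(A>0)=p$. Then $z=p^{1-\sigma}/(a+bp^{1-\sigma})$, which ranges over $(0,1)$ as $p$ does. Choose $p$ such that $C_0$ attains the maximum in \eqref{eq:Psi}. Then \eqref{eq:Delta} holds with equality and $\Delta<0$. By Lemma \ref{lem:slope}, $V'(1)<0$, so the provider restricts access.

\Part{3} The case $\sigma>\sigma_+$.

\medskip\noindent
The following identities hold for all $\sigma>m$. Let $\Gamma_1\equiv\hw^{-t}g(x)$ and $\Gamma_0\equiv\hw^{-t}f(x)$, and let $\Gamma_1^*\equiv S(1)$ and $\Gamma_0^*\equiv f(1)$ be their values at $\lambda=1$. Let $\bar S\equiv\E[S(Z)]$. By Lemmas \ref{lem:rep} and \ref{lem:shape}, $D=a(\Gamma_1-\Gamma_0)$ and
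\begin{equation}\label{eq:Gamma}
\lambda\Gamma_1=\hw\,\omega\,S(x),\qquad(1-\lambda)\Gamma_0=\hw\,(1-\omega)\,\E[S(X)].
\end{equation}
Hence
\begin{equation}\label{eq:V}
V(\lambda)=a\,(\hw\bar S-\Gamma_0)\qquad\text{and}\qquad V(1)=a\,(S(1)-\Gamma_0^*).
\end{equation}
Let $\chi(y)\equiv\varphi(y)+b^k(1-y^\sigma)$. Substituting $z=y^n$ into \eqref{eq:M} shows that
\begin{equation}\label{eq:MS}
M(\sigma,y^n)=\frac{S(y)}{S(1)\,\chi(y)^{1/m}}\qquad\text{for }y\in(0,1].
\end{equation}

Now let $\sigma>\sigma_+$, and pick $x\in(0,1)$ with $M(\sigma,x^n)>1$. Let $F$ be binary with $\Pr(A>0)=p$, so that $X_y$ equals $y/p$ with probability $p$ and zero otherwise. The equilibrium relative price moves continuously from $p^{1-1/\sigma}$ at $\lambda=0$ to one at $\lambda=1$. For small $p$, it thus equals $x$ at some $\lambda<1$.

Let $p\to0$. Then $\E[X^\sigma]\to\infty$ and $\E[\varphi(X)]/\E[X^\sigma]\to b^k$. Since $(1-\omega)\E[X^\sigma]=1-\omega x^\sigma$, it follows that $\omega\to1$ and $W\to\chi(x)$. Since $\E[S(X_y)]\leq y/t$, it also follows that $\bar S\to S(x)$, $f(x)\to0$ and $f(1)\to0$. By \eqref{eq:V} and \eqref{eq:MS}, $V(\lambda)/V(1)\to M(\sigma,x^n)>1$.

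\Part{4} The case $m<\sigma\leq\sigma_+$.

\medskip\noindent
Fix any $F$. Since $V$ is continuous and $V(0)=0<V(1)$, it suffices to show that no $\lambda\in(0,1)$ satisfies $V(\lambda)=V(1)$. Suppose that some $\lambda$ does. By Lemma \ref{lem:rep} and Proposition \ref{prop:factor}, $x<1$ and $\hr<1<\hw$.

The argument runs as follows. By \eqref{eq:H}, a tie requires that uninformed firms often operate at $X>1$. Such dispersion makes data valuable, which is a lower bound on a quantity $q$ defined in (iv). A tie also implies an upper bound on $q$, and the two bounds are incompatible.

\Step{(i) A line above $S$.} By Lemma \ref{lem:shape}(a) and (b), $y^tf(y)$ is nonincreasing. Hence $\Gamma_0=\hr^{-t}x^tf(x)>\Gamma_0^*$, and \eqref{eq:V} gives
\begin{equation}\label{eq:alpha}
\alpha\equiv\bar S-S(1)/\hw=(\Gamma_0-\Gamma_0^*)/\hw>0.
\end{equation}
The definition of $S$ and Lemma \ref{lem:rep}(b) give $b^\tau\chi(y)=ay+b-ta\,S(y)$ and $b^\tau W=ax+b-ta\,\bar S$. In \eqref{eq:MS}, bound the concave power $\chi^{1/m}$ by its tangent at $W$. For $y\in[0,1]$, \eqref{eq:H} then yields
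\[
S(y)\leq S(1)/\hw+\zeta\bigl[(y-x)/t-S(y)+\bar S\bigr],\qquad\zeta\equiv\theta ab^{-\tau}\hw^tS(1)>0.
\]
With $\nu_0\equiv\zeta/(1+\zeta)$, this says that $S\leq L_0$ on $[0,1]$, where
\[
L_0(y)\equiv S(1)/\hw+\nu_0\alpha+\nu_0(y-x)/t.
\]
Note that $L_0(x)=\bar S-(1-\nu_0)\alpha<\bar S$.

If $x\leq y_0$, then Lemma \ref{lem:shape}(c) implies that $S$ lies below its tangent at $x$ on $[0,\infty)$. This gives $\bar S\leq S(x)\leq L_0(x)$, a contradiction. Hence $y_0<x<1$ and $n>1$. If $\nu_0\geq\tau$, the slope of $L_0$ is at least $1/n$, so $S\leq L_0$ on $[0,\infty)$. This again gives $\bar S\leq L_0(x)$. Hence $\nu_0<\tau$.

Let $\nu\equiv\max\{\nu_0,\tau\bar\mu\}$ and $\mu\equiv\nu/\tau\in(0,1)$. If $\nu=\nu_0$, let $L\equiv L_0$. Otherwise, let $L(y)\equiv S(1)+\nu(y-1)/t$. In this second case, $S\leq L$ on $[0,1]$ by Lemma \ref{lem:shape}(d), and $L(x)\leq L_0(x)$ because $L$ is steeper than $L_0$ and $L(1)\leq L_0(1)$. In both cases, $L$ has slope $\nu/t=\mu/n$, and $\hat c\equiv L(x)>0$ satisfies
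\begin{equation}\label{eq:line}
S\leq L\text{ on }[0,1],\qquad(1-\nu)\alpha\leq\bar S-\hat c,\qquad\hat c\leq S(1)/\hw+\nu\alpha.
\end{equation}
The number $\kappa\equiv\frac{1-\mu}{1-\nu}=\frac{1-\mu}{k+\tau(1-\mu)}$ is positive and decreasing in $\mu$. Since $\mu\geq\bar\mu$,
\begin{equation}\label{eq:kappa}
m\kappa\leq n-1.
\end{equation}

\Step{(ii) Measuring dispersion.} Let $J(y)\equiv S(1)+(y-1)/n$. By Lemma \ref{lem:shape}, $J(y)\geq y/n$ for $y\geq0$, $S\geq J$ on $[y_0,1]$, and $S\leq J$ on $[1,\infty)$. The lines $J$ and $L$ cross at some $y_*\geq1$, and $S\leq L$ on $[0,y_*]$.

Let $S^+(y)\equiv S(y)$ for $y\geq y_0$, and $S^+(y)\equiv S(y_0)+(y-y_0)/n$ for $y<y_0$. Then $S\leq S^+$, the function $S^+(y)-y/n$ is nonincreasing, and $S^+\leq L$ on $[0,y_*]$. Define
\begin{gather*}
c\equiv J(x),\qquad\bar c\equiv\E[S^+(X)],\qquad h\equiv(y_*-x)/n,\qquad c_*\equiv J(y_*),\\
\Theta\equiv\frac{\bar c-\hat c}{1-\nu},\qquad\Pi\equiv\frac{\bar c-c}{1-\nu}.
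\end{gather*}
Then $c_*=c+h=\hat c+\mu h$, and hence $\Pi=\Theta+\kappa h$.

Since $S(x)\leq\hat c$, \eqref{eq:line} gives $0<(1-\nu)\alpha\leq(1-\omega)(\E[S(X)]-\hat c)$. Thus $\hat c<\E[S(X)]\leq\bar c$, so $\Theta>0$ and $\alpha\leq(1-\omega)\,\E[S(X)]\,\Theta/\bar c$. By \eqref{eq:Gamma} and \eqref{eq:alpha},
\begin{equation}\label{eq:tie}
\Gamma_0-\Gamma_0^*\leq(1-\lambda)\,\Gamma_0\,\Theta/\bar c.
\end{equation}
Let $v(y)\equiv\max\{S^+(y)-L(y),0\}/(1-\mu)$ and $\bar v\equiv\E[v(X)]$. Then
\begin{equation}\label{eq:v}
\Theta\leq\kappa\bar v\qquad\text{and}\qquad\Pi\leq\kappa(\bar v+h).
\end{equation}
If $v(y)>0$, then $y>y_*$ and $S(y)\leq J(y)$, so $y-y_*\geq n\,v(y)$. Let $p\equiv\Pr(v(X)>0)>0$. Since $J\geq0$, we have $c=\E[J(X)]\geq p\,c_*+\bar v$. Hence
\begin{equation}\label{eq:P}
P\equiv c-\bar v\geq p\,c_*>0.
\end{equation}

\Step{(iii) An upper bound on dispersion.} By Lemma \ref{lem:shape}(c) and $y_0<x$,
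\[
\bar c\leq S(y_0)-y_0/n+x/n\leq\frac{\sigma x}{mn}\leq\frac{\sigma c}{m}.
\]
Using $\sigma-m=nk$ and $k\leq1-\nu$, this gives
\begin{equation}\label{eq:cap}
\hat c\leq\frac{\sigma c}{m}\qquad\text{and}\qquad\Pi\leq\frac{c\,nk}{m(1-\nu)}\leq\frac{c\,n}{m}.
\end{equation}
Since $n/m\leq1/\tau$, we get $\nu\Pi\leq c\,\mu k/(1-\nu)=c(1-\kappa)$. With \eqref{eq:v},
\begin{equation}\label{eq:rho}
\rho\equiv c-\Theta-\nu\Pi\geq\kappa P>0.
\end{equation}
For later use, note that $c-\nu\Pi=\rho+\Theta$ and $\bar c=\rho+\Theta+\Pi$.

\Step{(iv) A lower bound on the value of data.} Let $Q(y)\equiv g(x)\varphi(y)-S(y)-(y-x)$. Since $g'=-1/\varphi$ is increasing, $g$ is convex, and thus $Q\geq0$. With $q\equiv\E[Q(X)]$,
\begin{equation}\label{eq:Lambda}
\Lambda\equiv\frac{\Gamma_0}{\Gamma_1}=\frac{\E[S(X)]}{\E[S(X)]+q}\leq\frac{\bar c}{\bar c+q}.
\end{equation}
Let $R\equiv g(x)/g(y_*)>1$ and $T\equiv1-1/R$. Since $g'/g=-1/S$ and $S\leq L$ on $[x,y_*]$, we have $R\geq(1+\mu h/\hat c)^{n/\mu}\geq1+nh/\hat c$. Equivalently,
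\begin{equation}\label{eq:T}
(1-T)\,h\leq T\hat c/n.
\end{equation}
Consider any $y$ with $v\equiv v(y)>0$, and let $\xi\equiv y-y_*\geq nv$. Then $S(y)=c_*+\mu\xi/n+(1-\mu)v\geq c_*+v$. Since $S\leq J$ on $[y_*,y]$ and $n>1$, we also have $g(y_*)/g(y)\geq(J(y)/c_*)^n\geq1+\xi/c_*$. Therefore
\begin{align*}
Q(y)&=S(y)\bigl[g(x)/g(y)-1\bigr]-\xi-nh\\
&\geq(c_*+v)\bigl[R(1+\xi/c_*)-1\bigr]-\xi-nh\\
&=\bigl[(R-1)c_*-nh\bigr]+(R-1)(v+\xi)+Rv\xi/c_*\\
&\geq n(R-1)v+nRv^2/c_*,
\end{align*}
where the last step uses $(R-1)c_*\geq(R-1)\hat c\geq nh$. By the Cauchy--Schwarz inequality and \eqref{eq:P}, $\E[v(X)^2]/c_*\geq\bar v^2/P$. Hence
\begin{equation}\label{eq:qlow}
\frac qR\geq n\bar v\Bigl(T+\frac{\bar v}{P}\Bigr)=\frac{n\bar v}{P}\,\bigl[Tc+(1-T)\bar v\bigr].
\end{equation}

\Step{(v) The change in profits.} Let $\delta_j\equiv\ln(\Gamma_j/\Gamma_j^*)$, so that $\delta_0>0$, and let $I\equiv\int_x^1dy/J(y)$. For $y\in[x,1]$, we have $X_y\geq X$ in every state. Since $S^+(y)-y/n$ is nonincreasing,
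\[
\E[S(X_y)]\leq\bar c+(y-x)/n=J(y)+\bar c-c\leq J(y)\,\bar c/c.
\]
Moreover, $S\geq J$ on $[x,1]$. Lemma \ref{lem:shape}(a) thus gives
\[
\delta_0+t\ln\hw=\ln\frac{f(x)}{f(1)}\geq\frac{c}{\bar c}\,I\qquad\text{and}\qquad\delta_1+t\ln\hw=\ln\frac{g(x)}{g(1)}\leq I.
\]
Next, \eqref{eq:alpha} and \eqref{eq:line} give $\hw\hat c\leq S(1)+\nu(\Gamma_0-\Gamma_0^*)$, so
\[
t\ln\hw\leq t\ln\frac{S(1)}{\hat c}+t\nu\,\frac{\Gamma_0-\Gamma_0^*}{S(1)}.
\]
The first term is at most $t\ln(L(1)/L(x))=\nu\int_x^1dy/L(y)\leq\nu I$. The second term is at most $t\nu\Lambda R\delta_0$, because $\Gamma_0-\Gamma_0^*\leq\Gamma_0\delta_0=\Lambda\Gamma_1\delta_0$ and $\Gamma_1/S(1)=\hw^{-t}g(x)/g(1)\leq R$. Combining these bounds,
\begin{align*}
(1+t\nu\Lambda R)\,\delta_0&\geq I\,(c/\bar c-\nu)=I\,(1-\nu)(\rho+\Theta)/\bar c,\\
\delta_1-\delta_0&\leq I\,(1-c/\bar c)=I\,(1-\nu)\,\Pi/\bar c.
\end{align*}
Hence
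\begin{equation}\label{eq:ratio}
\frac{\delta_1}{\delta_0}-1\leq\frac{\Pi\,(1+t\nu\Lambda R)}{\rho+\Theta}.
\end{equation}

\Step{(vi) Conclusion.} Let $u_j\equiv1-\exp(-\delta_j)$. The tie $\lambda(\Gamma_1-\Gamma_0)=\Gamma_1^*-\Gamma_0^*$ can be written as $(1-\lambda)(1-\Lambda)=u_1-\Lambda u_0$, and \eqref{eq:tie} says that $u_0\leq(1-\lambda)\Theta/\bar c$. Eliminating $1-\lambda$ yields
\[
(1-\Lambda)(\bar c-\Theta)\leq\Theta\,(u_1/u_0-1).
\]
Since $1-\exp(-\delta)$ is increasing and concave and vanishes at zero, $u_1/u_0\leq\max\{1,\delta_1/\delta_0\}$. By \eqref{eq:ratio} and $\bar c-\Theta=\rho+\Pi$,
\[
(1-\Lambda)(\rho+\Pi)(\rho+\Theta)\leq\Theta\Pi\,(1+t\nu\Lambda R).
\]
Insert \eqref{eq:Lambda}, multiply by $\bar c+q$, and use $(\rho+\Pi)(\rho+\Theta)-\Theta\Pi=\rho\bar c$. This gives $\rho q\leq\Theta\Pi(1+t\nu R)$, that is,
\[
\rho\,q/R\leq\Theta\,\Pi\,(1-T+t\nu).
\]
With \eqref{eq:rho}, \eqref{eq:qlow} and $\Theta\leq\kappa\bar v$, it follows that
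\begin{equation}\label{eq:final}
n\bigl[Tc+(1-T)\bar v\bigr]\leq(1-T)(1+t\nu)\,\Pi+T\,t\nu\,\Pi.
\end{equation}
By \eqref{eq:v} and \eqref{eq:kappa}, $(1+t\nu)\Pi\leq(n-1)(\bar v+h)$. By \eqref{eq:T} and \eqref{eq:cap},
\[
(n-1)(1-T)h\leq Tc\,\frac{(n-1)\sigma}{nm}<Tc\,\frac nm\qquad\text{and}\qquad T\,t\nu\,\Pi\leq Tc\,\frac{tn}{m}.
\]
Since $1+t=m$, the right-hand side of \eqref{eq:final} is strictly less than $(n-1)(1-T)\bar v+nTc$. This contradicts \eqref{eq:final}.
\end{App-Proof}

\begin{App-Proof}{Corollary \ref{cor:incidence}}
Let $\lambda^*<1$. By Proposition \ref{prop:main}, $\sigma<\sigma_-<1$ or $\sigma>\sigma_+>m$. The next step follows the proof of Corollary 1 in \citet{groh}. By (G2), $V=(1-\theta)Y-\pi_0$ and $Y(\lambda^*)<Y(1)$. Since $V(\lambda^*)\geq V(1)$, it follows that $\pi_0(\lambda^*)<\pi_0(1)$, so at least one factor price is higher at $\lambda^*$ than at one. By (G3), the wage is lower if $\sigma<1$, and the rental rate is lower if $\sigma>1$. This proves the first claim. The second claim then follows from Proposition \ref{prop:main}. Finally, \eqref{eq:simple} and \eqref{eq:Psibound} imply $\Psi(\sigma)\leq a/b$, that is, $\sigma\geq\sigma_-$.
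\end{App-Proof}

\begin{App-Proof}{Proposition \ref{prop:pattern}}
Enlarging $\Sigma$ if necessary, write $\Sigma=\{\sigma_1>\dots>\sigma_J\}$, where $\sigma_1$ exceeds all elements of $\Sigma'$. Let $q_i\equiv\sigma_i/(1-\sigma_i)$, and let $\gamma_1,\dots,\gamma_J$ be positive constants, to be chosen below. For small $a$, let $B$ equal $a^{-q_i}$ with probability $\gamma_ia^{1+q_i}$ for each $i$, zero with probability $a^2$, and $B_0$ otherwise, where $B_0$ is such that $\E[B]=1$. As $a\to0$, both $B_0$ and its probability tend to one.

\Part{1} The limit as $a\to0$.

\medskip\noindent
Fix $\sigma\in(0,1)$ and let $q\equiv\sigma/(1-\sigma)$. Take any sequence $a\to0$ and any accompanying sequence of shares $\lambda\in(0,1]$. Let $\hat K\equiv K_0/W$, and let $X^0$ and $X^i$ be the values of $X$ in state $B_0$ and in the $i$-th rare state. Let $u(y)\equiv b+ay^{1-\sigma}$ and $u_i\equiv u(X^i)$. The equation $\hat K\varphi(X^i)=a^{-q_i}$ becomes
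\begin{equation}\label{eq:ui}
(u_i-b)^q\,u_i^k=a^{q-q_i}/\hat K.
\end{equation}
State $i$ contributes $\gamma_i(u_i-b)u_i^{-k}/\hat K\leq\gamma_ib^{1-k}/\hat K$ to $\E[X]$, and it contributes $\gamma_iau_i^{-k}/\hat K$ to $\E[X^\sigma]$.

Lemma \ref{lem:rep} gives $\E[X^\sigma]\leq1\leq x$. The first inequality implies $\limsup X^0\leq1$, and hence $\liminf\hat K\geq1$. The second implies that $\hat K$ is bounded, since $\E[X]\to0$ as $\hat K\to\infty$. Along a subsequence, $\hat K\to K\in[1,\infty)$ and $X^0\to K^{-1/\sigma}$. By \eqref{eq:ui}, $u_i\to1$ if $\sigma>\sigma_i$, and $u_i\to\infty$ if $\sigma<\sigma_i$. If $\sigma=\sigma_i$, then $u_i$ tends to the solution of $(u_i-1)^qu_i^k=1/K$. Using the same symbols for the limits, and recalling that $k>1$,
\begin{equation}\label{eq:xlim}
x=K^{-1/\sigma}+\sum_{i:\,\sigma_i=\sigma}\frac{\gamma_i(u_i-1)}{Ku_i^k}.
\end{equation}
By Lemma \ref{lem:rep}, $C=u(x)^{1-k}/\E[B\,u(X)^{1-k}]$, where the state $B=0$ contributes zero. Moreover, $s_1/a\to x^{1-\sigma}$ and $s_0/a\to xK$. Expanding $C$ to first order in $a$ gives
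\begin{equation}\label{eq:Dlim}
\frac{\Delta}{ma}\to(k-1)\bigl(K^{1-1/\sigma}-x^{1-\sigma}\bigr)+\sum_i\gamma_i\bigl(1-u_i^{1-k}\bigr)-\frac{t\,(xK-x^{1-\sigma})^2}{\sigma x^{1-\sigma}}.
\end{equation}

\Part{2} Full access on $\Sigma'$.

\medskip\noindent
If $\sigma\in\Sigma'$, then \eqref{eq:xlim}, $x\geq1$ and $K\geq1$ force $x=K=1$. The limit in \eqref{eq:Dlim} is then $\sum_{i:\,\sigma_i>\sigma}\gamma_i\geq\gamma_1>0$. The sequence of shares was arbitrary, so for all small $a$, we have $\Delta>0$ at every $\lambda\in(0,1]$. By Lemma \ref{lem:slope}, $V$ is then strictly increasing.

\Part{3} Restricted access on $\Sigma$.

\medskip\noindent
Let $\sigma=\sigma_i$ and $\lambda=1$, so that $x=1$. The equation $(u_i-1)^qu_i^k=1/K$ gives $1<u_i\leq2$, and \eqref{eq:xlim} gives $\gamma_i(u_i-1)\leq Ku_i^k$. Together, they imply $\gamma_i\leq(Ku_i^k)^{1/\sigma}$, and hence $K\geq2^{-k}\gamma_i^\sigma$. They also imply $\gamma_i(1-u_i^{1-k})\leq(k-1)2^kK$. The limit in \eqref{eq:Dlim} is thus at most
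\[
\sum_{j<i}\gamma_j+(k-1)2^kK-\frac t\sigma\,(K-1)^2.
\]
Given $\gamma_1,\dots,\gamma_{i-1}$, choose $\gamma_i$ so large that this expression is negative for all $K\geq2^{-k}\gamma_i^\sigma$. By Lemma \ref{lem:slope}, $V'(1)<0$ for all small $a$. Since $\Sigma$ and $\Sigma'$ are finite, a single small $a$ works for all of their elements.
\end{App-Proof}

\end{document}
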